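\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{main}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Polarized $p$-divisible groups at paramodular level]{Moduli spaces of polarized $p$-divisible groups at paramodular level}
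\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider the Rapoport--Zink spaces of $p$-divisible groups with a polarization whose kernel is killed by $p$. For every order of the kernel and every Newton polygon, we give closed formulas for the dimension and for the number of orbits of top-dimensional irreducible components. We do the same at Siegel parahoric level.
\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p>2$ and an algebraically closed field $k$ of characteristic $p$. We write $W=W(k)$ and $L=W[1/p]$, with Frobenius $\sigma$. Let $\mathbb{X}$ be a principally polarized $p$-divisible group of dimension $g\geq1$ over $k$, and let $0\leq r\leq g$. Consider $p$-divisible groups $X$ with a quasi-isogeny $\rho$ from $\mathbb{X}$, subject to the following condition. Locally on the base, some $\Q_p^\times$-multiple of the polarization transported by $\rho$ is an isogeny $X\to\hat X$ whose kernel lies in $X[p]$ and has order $p^{2r}$. These pairs $(X,\rho)$ are parametrized by a formal scheme (\cite{RZ}, Thm.~3.25). We denote its underlying reduced scheme by $\M_r$. The $\M_r$ correspond to the maximal parahoric, or paramodular, subgroups of $GSp_{2g}$. We also consider the reduced scheme $\cN$ at Siegel parahoric level. It parametrizes points $(X,\rho)$ of $\M_0$ together with a maximal isotropic subgroup of $X[p]$.

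Let $(N,F)$ be the rational Dieudonn\'e module of $\mathbb{X}$. The group $J$ of symplectic similitudes of $N$ commuting with $F$ acts on all these schemes. Write $N=\bigoplus_{j=1}^lN^j$ with $N^j$ simple of slope $\lambda_j=m_j/(m_j+n_j)$, where $(m_j,n_j)=1$ and $\lambda_1\leq\dots\leq\lambda_l$. Let $l=2l_0+o$ with $o\in\{0,1\}$, and put
\[
m=\sum_{j\leq l_0}m_j,\qquad
D=\frac12\Bigl(\sum_j\frac{(m_j-1)(n_j-1)}2+\sum_{j<j'}m_jn_{j'}+m\Bigr).
\]
Viehmann \cite{V} proved that $\M_0$ is equidimensional of dimension $D$, and that its irreducible components form a single $J$-orbit. Our first result extends the dimension formula to all $r$.

\begin{main}\label{thmdim}
We have $\dim\M_r=D+\eps$, where
\[
\eps=\Bigl\lfloor\frac{\min\{m,\,r,\,g-r\}}2\Bigr\rfloor .
\]
\end{main}

To describe the irreducible components, let $f$ be the $p$-rank of $\mathbb{X}$, and let $\kappa_1,\dots,\kappa_m$ be the positive integers
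\begin{equation}\label{eqkappa}
\lceil in_j/m_j\rceil-\lceil (i-1)n_j/m_j\rceil\qquad(j\leq l_0,\ 1\leq i\leq m_j).
\end{equation}
With $[\kappa]=1+q+\dots+q^{\kappa-1}$, define integers $E_{r,t}$ by
\begin{equation}\label{eqE}
\sum_{r,t}E_{r,t}\,q^rz^t=[f+1]\,(1+q)^o\prod_{i=1}^m\bigl((1+q)[\kappa_i+1]+zq[\kappa_i]\bigr).
\end{equation}
Let $\Cat_e=\frac1{e+1}\binom{2e}{e}$ be the Catalan numbers.

\begin{main}\label{thmirr}
The number of $J$-orbits of irreducible components of $\M_r$ of dimension $D+\eps$ is
\[
\Cat_\eps E_{r,2\eps}-\Cat_{\eps+1}E_{r,2\eps+1}.
\]
\end{main}

For $r=0$ this number is $1$, in agreement with \cite{V}. At Siegel parahoric level the answer is as follows.

\begin{main}\label{thmsiegel}
We have $\dim\cN=D+m$. The number of $J$-orbits of irreducible components of this dimension is $2^o(f+1)\kappa_1\cdots\kappa_m$ if $m>0$, and $f+1$ if $m=0$.
\end{main}

If $\mathbb{X}$ is supersingular, then $D=\lfloor g^2/4\rfloor$, $m=\lfloor g/2\rfloor$ and $E_{r,t}=\binom mt\binom{g-2t}{r-t}$. By uniformization (\cite{RZ}, Thm.~6.30), the supersingular loci of the corresponding Siegel modular varieties thus have dimension
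\[
\Bigl\lfloor\frac{g^2}4\Bigr\rfloor+\Bigl\lfloor\frac{\min\{r,g-r\}}2\Bigr\rfloor
\qquad\text{and}\qquad
\Bigl\lfloor\frac{g^2}4\Bigr\rfloor+\Bigl\lfloor\frac g2\Bigr\rfloor
\]
at paramodular and at Siegel parahoric level, respectively.

Let us compare these theorems with what is known for the affine Deligne--Lusztig varieties $X(\mu,b)_K$, of which $\M_r$ and $\cN$ are examples. For hyperspecial $K$, the dimension formula of \cite{V} has been extended to all unramified groups by Hamacher \cite{Ham} and Zhu \cite{Zhu}. The orbits of irreducible components were determined by Nie \cite{Nie} and by Zhou and Zhu \cite{ZZ}. For parahoric $K$ the connected components are known by Gleason, Lim and Xu \cite{GLX}, so we do not discuss them. The dimension can be computed in any given case by the reduction method of He \cite{He}. The closed formulas of He and Yu \cite{HY} and of Sadhukhan \cite{Sad} require $\mu$ to be sufficiently regular, which excludes our spaces. For Siegel modular varieties with parahoric level, the closest results are Yu's description of supersingular loci for $g=2$ in \cite{Yu}, and the work of G\"ortz and Yu \cite{GY} on the supersingular locus at Iwahori level. Oort \cite{Oort} studies the range of dimensions of components of Newton strata as the polarization varies over all degrees.

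We do not treat longer lattice chains, or polarizations whose kernel is not killed by $p$. Nor do we classify the irreducible components of smaller dimension. Remark \ref{remnotequi} shows that they exist.

The proof in \cite{V} rests on the density of the locus where the $a$-invariant is $1$. We use instead the semimodules of de Jong and Oort \cite{dJO}. After some reductions in Section \ref{secprel}, we introduce in Section \ref{secgrid} a space of grids of lattices which maps onto both $\coprod_r\M_r$ and $\cN$, and we decompose it into cells. In Section \ref{secwords} the cells are encoded by products of cycles in a graph with four vertices. This makes their dimensions explicit. Section \ref{secirr} relates cells to $J$-orbits of irreducible components. The three theorems are proved in Section \ref{secdim}.

\section{Notation and preliminary reductions}\label{secprel}

\subsection{Lattices}
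Our assertions are topological, so we replace all schemes by their perfections. The moduli space of quasi-isogenies without polarization then becomes the closed subscheme of Dieudonn\'e lattices in the Witt vector affine Grassmannian of $N$ (\cite{Zhu}, Prop.~3.11, and \cite{BS}). It is locally perfectly of finite type. We describe subschemes by their $k$-valued points, and write $\ell$ for the length of a $W$-module.

The alternating form on $N$ satisfies $\langle v,Fv'\rangle=\sigma\langle Vv,v'\rangle$. Let $\Lambda^\vee$ denote the dual of a lattice $\Lambda$. The valuation of the scalar in the moduli problem is locally constant, and $J$ contains an element with multiplier $p$. We may therefore fix this valuation to be zero and replace $J$ by its subgroup of elements with unit multiplier. From now on,
\begin{align*}
\M_r&=\{\Lambda\mid p\Lambda^\vee\subseteq\Lambda\subseteq\Lambda^\vee,\ \ell(\Lambda^\vee/\Lambda)=2r\},\\
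\cN&=\{(\Lambda,\Lambda')\mid \Lambda'\subseteq\Lambda,\ \Lambda^\vee=\Lambda,\ \Lambda'^\vee=p^{-1}\Lambda'\},
\end{align*}
where $\Lambda$ and $\Lambda'$ are Dieudonn\'e lattices in $N$. Put $T=\min\{m,r,g-r\}$. Since $g=f+o+\sum_i(\kappa_i+1)$, formula (\ref{eqE}) shows that
\begin{equation}\label{eqEpos}
E_{r,t}>0\iff 0\leq t\leq T.
\end{equation}

\subsection{Removing the ordinary part}
A Dieudonn\'e lattice is the direct sum of its \'etale, bi-infinitesimal and multiplicative parts. Hence
\[
\M_r=\coprod_{s=0}^f\Delta_s\times\M^{\rm bi}_{r-s},\qquad \cN=\coprod_{s=0}^f\Delta_s\times\cN^{\rm bi}.
\]
Here the superscript refers to the bi-infinitesimal part of $\mathbb{X}$, and $\Delta_s$ is the discrete set of pairs of nested $\Z_p$-lattices in $\Q_p^f$ with quotient $\mathbb{F}_p^s$. The factor $GL_f(\Q_p)$ of $J$ is transitive on $\Delta_s$. Passing to the bi-infinitesimal part does not change $D$, $m$, $o$ or the $\kappa_i$.

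As $g-f\geq2m$, the maximum of the numbers $T_s=\min\{m,r-s,g-f-r+s\}$ is $T$. Suppose that the theorems hold for the bi-infinitesimal part. An index $s$ with $T_s<2\eps$ contributes no component of dimension $D+\eps$. By (\ref{eqEpos}) it does not contribute to $E_{r,2\eps}$ or $E_{r,2\eps+1}$ either. For the other indices $\lfloor T_s/2\rfloor=\eps$. Summing over $s$ gives the theorems for $\mathbb{X}$. Thus we assume from now on that $f=0$, so that all $m_j$ and $n_j$ are positive.

\subsection{Bases}
Let $h_j=m_j+n_j$. Choose $e^j_i\in N^j$ for $i\in\Z$ such that any $h_j$ consecutive ones form a basis and
\[
pe^j_i=e^j_{i+h_j},\qquad Fe^j_i=e^j_{i+m_j},\qquad Ve^j_i=e^j_{i+n_j}.
\]
A lattice spanned by some of the $e^j_i$ is called \emph{monomial}. We identify it with the set $A$ of indices $(j,i)$ of all the $e^j_i$ that it contains. By the classification of polarized isocrystals, we can make the choices such that the dual of $A$ is $\{\beta\mid\beta^*\notin A\}$, where $(j,i)^*=(l+1-j,-1-i)$.

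Let $N_0=\bigoplus_{j\leq l_0}N^j$, viewed as the quotient of $N$ by the other summands. The symmetry of the Newton polygon gives, as at the end of \cite{V}, Section 6,
\begin{equation}\label{eqD}
D=\delta+\frac{m(m+1)}2+om,\qquad \delta=\sum_{j\leq l_0}\frac{(m_j-1)(n_j-1)}2+\sum_{j<j'\leq l_0}m_jn_{j'}.
\end{equation}
We treat two cases in parallel. The \emph{symplectic case} is that of $N$ and $J$, with $G=Sp(N)$. In the \emph{linear case} we replace $N$ by $N_0$ and $J$ by the automorphism group of $(N_0,F)$, we put $G=GL(N_0)$, and we omit all duality conditions.

\section{Grids of lattices}\label{secgrid}

\subsection{The space of grids}
\begin{definition}
A \emph{grid} is a family $(\Lambda_{a,b})_{a,b\in\Z}$ of lattices with
\[
\Lambda_{a,b}\supseteq\Lambda_{a+1,b}+\Lambda_{a,b+1},\qquad\Lambda_{a+2,b}=F\Lambda_{a,b},\qquad\Lambda_{a,b+2}=V\Lambda_{a,b}.
\]
In the symplectic case we also require $\Lambda_{a,b}^\vee=\Lambda_{1-b,1-a}$. Its \emph{squares} are the $k$-vector spaces $Q_{a,b}=\Lambda_{a,b}/\Lambda_{a+1,b+1}$. The grid is \emph{spanned at $(a,b)$} if $\Lambda_{a,b}=\Lambda_{a+1,b}+\Lambda_{a,b+1}$.
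\end{definition}

A grid is determined by four Dieudonn\'e lattices. Grids form a scheme $\G$ with an action of $J$, locally perfectly of finite type. To be spanned at $(a,b)$ is an open condition. We write $\G^{\rm lin}$ and $\G^{\rm sp}$ to distinguish the two cases.

Let Dieudonn\'e lattices $\Lambda_{0,0}\supseteq\Lambda_{1,1}\supseteq p\Lambda_{0,0}$ be given. Completing them to a grid means choosing subspaces of $Q_{0,0}$ with
\[
\operatorname{im}F\subseteq\Lambda_{1,0}/\Lambda_{1,1}\subseteq\ker V,\qquad
\operatorname{im}V\subseteq\Lambda_{0,1}/\Lambda_{1,1}\subseteq\ker F,
\]
where $F$ and $V$ act on $Q_{0,0}$. Put
\[
s=\ell\bigl(\Lambda_{1,0}/(\Lambda_{1,1}+F\Lambda_{0,0})\bigr),\qquad s'=\ell\bigl(\Lambda_{0,1}/(\Lambda_{1,1}+V\Lambda_{0,0})\bigr).
\]
In the linear case let $c=\dim Q_{0,0}-\rk F-\rk V\geq0$. The completions with given $s,s'\in[0,c]$ form the product of Grassmannians ${\rm Gr}(s,c)\times{\rm Gr}(s',c)$. We define the \emph{twist} of the grid to be
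\begin{equation}\label{eqtwist}
\tau=\ell(\Lambda_{0,1}/\Lambda_{1,1})-\ell(\Lambda_{0,0}/\Lambda_{1,0})=s+s'-c.
\end{equation}

In the symplectic case, $Q_{0,0}$ is a symplectic space on which $F$ and $V$ are adjoint, and the two subspaces have to be Lagrangian. Let $\M_{r,c}\subseteq\M_r$, for $0\leq c\leq r$, be the locus where $F$ has rank $r-c$ on $\Lambda^\vee/\Lambda$. Over $\M_{r,c}$, the fibres of the map sending a grid to $\Lambda_{1,1}$ are products of two Lagrangian Grassmannians of $2c$-dimensional spaces. So they have dimension $c(c+1)$, and $s=s'=c$ on them. In particular, $\M_{r,0}$ is identified with the open subscheme of grids with $\dim Q_{0,0}=2r$ that are spanned at $(1,0)$.

\subsection{Cells}
Choose real numbers $\eta_j,\theta_j$ such that $\lambda_j<\lambda_{j'}$ implies $\eta_j<\eta_{j'}$. In the symplectic case we require $\eta_{l+1-j}=-\eta_j$ and $\theta_{l+1-j}=-\theta_j$. Give $e^j_i$ the \emph{height}
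\[
\bigl(\eta_j,\ (i+\tfrac12)/h_j+\theta_j\bigr)\in\R^2,
\]
and order $\R^2$ lexicographically. The $W$-spans of the vectors of height at least $u$ form a decreasing filtration of $N$, whose members are permuted by $F$ and by $V$. Let $H\subset G(L)$ be the subgroup stabilizing each member. It is the semidirect product of the unipotent radical $U(L)$ of a parabolic subgroup and a parahoric subgroup of its Levi factor. It is stable under $\Phi(h)=FhF^{-1}$.

The \emph{type} of a lattice $\Lambda$ is the function $u\mapsto\dim_k\gr^u\Lambda$. By the Iwasawa and Bruhat decompositions, every periodic lattice chain (self-dual in the symplectic case) is $H$-conjugate to a monomial one. Consequently the chains whose members have given types form one $H$-orbit.

A \emph{cell} is a nonempty subset of $\G$ obtained by prescribing the types of all $\Lambda_{a,b}$. It is locally closed, and a quasi-compact subset of $\G$ meets only finitely many cells. To a cell we attach words $w_{a,b}$ in two letters $x,y$. For each height $u$, in increasing order, we write
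\[
\dim\gr^u(\Lambda_{a,b+1}/\Lambda_{a+1,b+1})\text{ letters }x,\quad\text{then}\quad\dim\gr^u(\Lambda_{a,b}/\Lambda_{a,b+1})\text{ letters }y.
\]
The word $w_{a,b}$ depends only on $(a,b)$ modulo $2$. For the resulting quadruple $w$, let $\inv(w)$ be the number of pairs consisting of an $x$ and a later $y$ in the same word. In the symplectic case let $x^-(w)$ be the number of letters $x$ in the first halves of $w_{0,0}$ and $w_{1,1}$. Put
\[
d(w)=\begin{cases}\inv(w)&\text{in the linear case,}\\ \frac12\bigl(\inv(w)+x^-(w)\bigr)&\text{in the symplectic case.}\end{cases}
\]
The next proof adapts the use of the Lang map in \cite{GHKR} and in \cite{Nie}, Prop.~2.9.

\begin{proposition}\label{propcell}
A cell $S$ with words $w$ is equidimensional of dimension $d(w)$, and $J\cap H$ acts transitively on its irreducible components.
\end{proposition}

\begin{proof}
The lattices $\Lambda_{a,b}$ with $a-b\in\{i,i+1\}$ form a periodic chain $\mathcal{L}_i$, which is self-dual in the symplectic case. A grid is the same as a triple $(\mathcal{L}_0,\mathcal{L}_1,\mathcal{L}_2)$ of such chains, consecutive ones sharing a diagonal, with $\mathcal{L}_2=F\mathcal{L}_0$. Fix a monomial chain $\mathcal{L}$ of the type prescribed for $\mathcal{L}_0$. Let $\Y$ be the scheme of triples of the prescribed types which satisfy $\mathcal{L}_2=F\mathcal{L}$ instead.

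To pass from $\mathcal{L}_i$ to $\mathcal{L}_{i-1}$, one chooses the subspace $\Lambda_{a,b+1}/\Lambda_{a+1,b+1}$ in each square $Q_{a,b}$ with $a-b=i$. The filtration induces a flag of fixed type in $Q_{a,b}$. The subspace ranges over an orbit of the stabilizer of this flag, whose dimension is the number of inversions of $w_{a,b}$. In the symplectic case the choices in the two squares with $a-b$ odd determine each other. In the other two squares the subspace is Lagrangian. There the dimension of the orbit is half the sum of the number of inversions and the number of letters $x$ in the first half of the word. So in both cases $\Y$ is a tower of fibrations with irreducible fibres, and is irreducible of dimension $d(w)$.

For $R\gg0$, replace the height $(u_1,u_2)$ by the real number $Ru_1+u_2$. Let $H'$ be the bounded subgroup of all $h\in H$ that also preserve this real filtration. These subgroups exhaust $H$. We take $R$ so large that $\mathcal{L}_0(\xi)\in H'\mathcal{L}$ for all $\xi\in\Y$. Let $H''\subset H'$ be the normal subgroup of those $h$ for which $h-1$ raises the real height by at least $R'$. Here $R'$ is so large that $H''$ fixes all lattices that occur.

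The slopes do not decrease as $\eta$ increases, so $\Phi$ maps $H'$ and $H''$ into themselves. On the Levi part, whose blocks are isoclinic, a power of $\Phi$ is a power of $\sigma$. The unipotent part is filtered by vector groups on which $\Phi$ is $\sigma$-linear. Hence the Lang map $h\mapsto\Phi(h)^{-1}h$ on the connected group $\bar H=H'/H''$ is surjective, and is a torsor under the finite group $\bar H^\Phi$. By successive approximation it is also surjective on $H''$. Thus $\bar H^\Phi$ is the image of $J\cap H'$.

Let $S'\subseteq S$ be the locus where $\mathcal{L}_0\in H'\mathcal{L}$, and let
\[
\tilde S=\{(h,\xi)\in\bar H\times\Y\mid\Phi(h)^{-1}h\mathcal{L}=\mathcal{L}_0(\xi)\}.
\]
Let $\bar H_{\mathcal{L}}$ be the stabilizer of $\mathcal{L}$. It is generated by the images of the bounded diagonal torus and of affine root subgroups, so it is connected. The map $(h,\xi)\mapsto\Phi(h)\xi$ makes $\tilde S$ an $\bar H_{\mathcal{L}}$-torsor over $S'$. On the other hand, the Lang map makes $\tilde S$ an $\bar H^\Phi$-torsor over $\{(h,\xi)\mid h\mathcal{L}=\mathcal{L}_0(\xi)\}$. The latter is an $\bar H_{\mathcal{L}}$-torsor over $\Y$, hence irreducible. So $S'$ is equidimensional of dimension $d(w)$, and $J\cap H'$ is transitive on its components. Finally, any quasi-compact open subset of $S$ lies in $S'$ for large $R$.
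\end{proof}

\subsection{Standard cells}\label{secstd}
The \emph{standard} filtration is given by $\eta_j=j-\frac{l+1}2$ and $\theta_j=0$. It orders the indices $(j,i)$ lexicographically. The type of a lattice is then a set of indices, its semimodule. Each standard cell contains exactly one monomial grid $(A_{a,b})$, which is a direct sum of monomial grids in the $N^j$. A \emph{translation} replaces $(j,i)$ by $(j,i+i_j)$ for integers $i_j$, with $i_{l+1-j}=-i_j$ in the symplectic case. Every translation of the standard cells is induced by an element of $J$.

The letters of $w_{a,b}$ correspond to the elements of $B_{a,b}=A_{a,b}\setminus A_{a+1,b+1}$, and the letters $x$ to those in $A_{a,b+1}$. Give $\beta\in B_{a,b}$ the \emph{weight} $1$, $0$ or $-1$ according as it lies in both, one or none of $A_{a+1,b}$ and $A_{a,b+1}$. In the symplectic case, $\beta\mapsto\beta^*$ maps $B_{a,b}$ onto $B_{-b,-a}$. It reverses the order, interchanges $x$ and $y$, and changes the sign of the weight.

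\begin{lemma}\label{lemspan}
A standard cell contains a grid spanned at $(a,b)$ if and only if all initial segments of $B_{a,b}$ have nonnegative total weight. In the linear case, if this holds for $(1,0)$ and for $(0,1)$, the cell contains a grid spanned at both.
\end{lemma}

\begin{proof}
Let $I$ be an initial segment, and consider the corresponding quotient of $Q_{a,b}$. The images in it of $\Lambda_{a+1,b}$ and $\Lambda_{a,b+1}$ have dimensions $|I\cap A_{a+1,b}|$ and $|I\cap A_{a,b+1}|$. This shows necessity.

In the previous proof, each point of $\Y$ is $H$-conjugate to a point of the cell. So for the remaining assertions it suffices to show that, for any given $\Lambda_{a+1,b}$, we can choose $\Lambda_{a,b+1}$ of the right type such that the two span $Q_{a,b}$. Take a basis $(v_\beta)$ of $Q_{a,b}$ adapted to the flag and to $\Lambda_{a+1,b}$, and symplectic if the square is. Read the weights $1$ and $-1$ as opening and closing brackets. By assumption every closing bracket is matched. For $\beta\in B_{a,b}\cap A_{a,b+1}$ take the vector $v_\beta\pm v_{\beta'}$ if $\beta$ is matched with a later $\beta'$, and $v_\beta$ otherwise. These vectors span a subspace as required. In a symplectic square the matching is compatible with the duality, so the signs can be chosen to make the subspace Lagrangian.
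\end{proof}

\section{The words of a cell}\label{secwords}

\subsection{Systems and cycles}
Let $\Gamma$ be the directed graph with vertex set $(\Z/2)^2$ and with two edges leaving each vertex $(a,b)$: an edge $x$ to $(a,b+1)$ and an edge $y$ to $(a-1,b)$. Given a word $w_v$ for each vertex $v$, we regard each of its letters as a copy of an edge leaving $v$. A set of letters is \emph{balanced} if at every vertex as many of them arrive as leave. We call $w=(w_v)$ a \emph{system} if the set of all its letters is balanced. Systems are multiplied by concatenating the words at each vertex.

A \emph{prefix} of a system is a balanced set of letters which meets each word in an initial segment. The intersection of two prefixes is a prefix. Indeed, at each vertex at most as many of its letters arrive as leave, and the totals agree.

Let $m(w)$ and $n(w)$ be half the numbers of letters $x$ and $y$. We call $(m(w),n(w))$ the \emph{class} of $w$. Let $x_v(w)$ and $y_v(w)$ count the two letters in $w_v$, and put $\tau(w)=x_{0,0}(w)-x_{0,1}(w)$. For the words of a cell this is the twist (\ref{eqtwist}).

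The graph $\Gamma$ has six simple cycles. We regard them as systems:
\begin{center}
\begin{tabular}{llcc}
cycle&letters&class&$\tau$\\\hline
$X_a$ $(a=0,1)$&$x$ at $(a,0),(a,1)$&$(1,0)$&$0$\\
$Y_b$ $(b=0,1)$&$y$ at $(0,b),(1,b)$&$(0,1)$&$0$\\
$Z_+$&$x$ at $(0,0),(1,1)$; $y$ at $(0,1),(1,0)$&$(1,1)$&$1$\\
$Z_-$&$y$ at $(0,0),(1,1)$; $x$ at $(0,1),(1,0)$&$(1,1)$&$-1$
\end{tabular}
\end{center}
We use the factorization of Cartier and Foata \cite{CF}. \emph{Every system is a product of simple cycles, uniquely up to the relations $X_0X_1=X_1X_0$ and $Y_0Y_1=Y_1Y_0$. Its prefixes are the initial partial products of such factorizations.} To see this, follow the first letters of the words until a vertex repeats. This produces a simple cycle which is a prefix. Two such cycles are equal or have no vertex in common, so existence and uniqueness follow by induction. For the last assertion, factor a prefix and its complement.

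For a factorization $w=C_1\cdots C_e$, let $t(w)$ be the number of factors $Z_\pm$, and put
\[
\alpha(w)=\sum_{i<i'}m(C_i)n(C_{i'}).
\]

\begin{lemma}\label{leminv}
For systems $w$ and $w'$ we have
\begin{gather}
\inv(ww')=\inv(w)+\inv(w')+m(w)n(w')-\tau(w)\tau(w'),\label{eqprod}\\
\inv(w)=\alpha(w)+\tfrac12\bigl(t(w)-\tau(w)^2\bigr),\label{eqinv}\\
x_{0,0}(w)+x_{1,1}(w)=m(w)+\tau(w),\label{eqx}\\
|\tau(w)|\leq t(w)\leq\min\{m(w),|w_{0,0}|,|w_{1,1}|\},\qquad t(w)\equiv\tau(w)\bmod 2.\label{eqt}
\end{gather}
\end{lemma}

\begin{proof}
The first formula says that $\sum_vx_v(w)y_v(w')=m(w)n(w')-\tau(w)\tau(w')$. Both sides are biadditive, and for simple cycles the equality is read off from the table. The same applies to (\ref{eqx}), and (\ref{eqt}) is clear from the table. Formula (\ref{eqinv}) follows from (\ref{eqprod}), because $\inv(C_i)=0$ and $\sum_i\tau(C_i)^2=t(w)$.
\end{proof}

\subsection{Admissible systems}
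We call a system of class $(m_j,n_j)$ \emph{admissible} if each of its prefixes $P$ satisfies $n_j\,m(P)\leq m_j\,n(P)$.

\begin{proposition}\label{propsweep}
Taking words is a bijection from the monomial grids in $N^j$, up to translation, to the admissible systems of class $(m_j,n_j)$.
\end{proposition}

The analogue for a graph with one vertex is the bijectivity of the sweep map on rational Dyck paths, see \cite{ALW} and \cite{TW}. For its role in the theory of semimodules see \cite{HV}, Thm.~4.16, and \cite{Shi}. Fixed points of sorting maps are used to invert sweep maps in \cite{MTW}.

\begin{proof}
For a monomial grid and $i\in\Z$ let $\gamma_i=\{(a,b)\mid i\in B_{a,b}\}$. This is the staircase path bounding the region $\{(a,b)\mid i\in A_{a,b}\}$. From $(a,b)$ it proceeds to $(a,b+1)$ or to $(a-1,b)$, according as the letter of $i$ in $w_{a,b}$ is $x$ or $y$. We have $\gamma_{i+m_j}=\gamma_i+(2,0)$ and $\gamma_{i+n_j}=\gamma_i+(0,2)$. As $m_j$ and $n_j$ are coprime, monomial grids correspond bijectively to staircase paths $\gamma_0$ with period $(-2n_j,2m_j)$. Up to translation, they thus correspond to closed walks in $\Gamma$ of class $(m_j,n_j)$, without a marked starting point.

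The steps of the walk are the letters of $w$, so $w$ is a system. Let $\pi$ be the permutation sending a letter to the next step. Put $\omega(\beta)=-n_j$ for a letter $\beta$ equal to $x$, and $\omega(\beta)=m_j$ for a letter equal to $y$. The function $u=2i-am_j-bn_j$ on the letters satisfies
\begin{equation}\label{equ}
u(\pi\beta)=u(\beta)+\omega(\beta),\qquad u\text{ is strictly increasing along each word.}
\end{equation}
So the words are obtained from the walk by sorting its steps at each vertex according to the partial sums of $\omega$.

\emph{Admissibility.} If $P$ is a prefix, then $\pi P$ has as many letters in each word as $P$. Since $P$ is initial,
\[
0\leq\sum_{\pi P}u-\sum_Pu=\sum_P\omega=2\bigl(m_j\,n(P)-n_j\,m(P)\bigr).
\]

\emph{Injectivity.} Let $(\pi,u)$ and $(\pi',u')$ come from two walks with the same words. Then $u\circ\pi-u'\circ\pi'=u-u'$. Summing the squares gives
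\[
\sum_\beta u(\pi\beta)u'(\pi'\beta)=\sum_\beta u(\beta)u'(\beta).
\]
Both $\pi$ and $\pi'$ map the letters arriving at $v$ bijectively onto the letters of $w_v$. By (\ref{equ}) and the equality case of the rearrangement inequality, $\pi=\pi'$.

\emph{Surjectivity.} Let $w$ be admissible, and let $0<\zeta<1$. Given a real function $u$ on the letters, form for each $v$ the numbers $\zeta u(\beta)+\omega(\beta)$ with $\beta$ arriving at $v$. Assign them in weakly increasing order to the letters of $w_v$. This operation is a contraction for the maximum norm. Its fixed point $u_\zeta$ is weakly increasing along the words and satisfies
\[
u_\zeta(\pi\beta)=\zeta u_\zeta(\beta)+\omega(\beta),
\]
where $\pi$ is a permutation such that $\pi\beta$ leaves the vertex at which $\beta$ arrives. Let $\zeta$ tend to $1$ through a sequence on which $\pi$ is constant. We have $u_\zeta(\beta)=\sum_{e\geq1}\zeta^{e-1}\omega(\pi^{-e}\beta)$. Hence $(1-\zeta)u_\zeta(\beta)$ tends to the mean $\bar\omega(\beta)$ of $\omega$ over the $\pi$-orbit of $\beta$.

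The set where $\bar\omega<0$ is therefore initial in each word. It is $\pi$-stable, so it is a prefix, and by admissibility it is empty. As $\omega$ has sum zero, $\bar\omega=0$. By coprimality, $\omega$ has nonzero sum on every proper nonempty balanced set of letters. So $\pi$ has a single orbit and defines a closed walk. Moreover $u_\zeta(\pi\beta)-u_\zeta(\beta)$ tends to $\omega(\beta)$. Thus the partial sums of $\omega$ along the walk are weakly increasing along the words. Two equal values at one vertex would cut the walk into two balanced sets with sum zero. Hence (\ref{equ}) holds, and the walk has words $w$.
\end{proof}

The words of a standard cell are thus a product $w^1w^2\cdots$, with one admissible factor $w^j$ for each summand $N^j$.

\begin{corollary}\label{corwords}
A standard cell is determined up to translation by its words.
\end{corollary}

\begin{proof}
We have to show that the factors $w^j$ are determined by their product. Let $P$ and $P'$ be the prefixes formed by the first $j$ factors in two such factorizations, and suppose $P\neq P'$. Then $P\setminus P'$ and $P'\setminus P$ are balanced, have the same nonzero class, and occupy disjoint sets of vertices. So each occupies two vertices, and either both consist of letters $x$ or both consist of letters $y$.

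Now $P'$ meets each factor of the first factorization in a prefix of that factor. By admissibility, a nonempty prefix of a factor contains a $y$, and the complement of a proper prefix contains an $x$. Hence $P'\setminus P$ contains a $y$ and $P\setminus P'$ contains an $x$, a contradiction.
\end{proof}

\subsection{The dimensions of the standard cells}
Let $E^0_{r,t}$ be the coefficient of $q^rz^t$ in $\prod_{i=1}^m((1+q)[\kappa_i+1]+zq[\kappa_i])$.

\begin{proposition}\label{proplin}
Every standard cell of $\G^{\rm lin}$ satisfies $\alpha\leq\delta$. Up to translation, the number of standard cells with $\alpha=\delta$, with $\dim Q_{0,0}=r_0$, and with given values $t\equiv\tau\bmod2$ is
\[
\binom{t}{(t+\tau)/2}E^0_{r_0,t}.
\]
\end{proposition}

\begin{proof}
We have $\alpha(w)=\sum_{j\leq l_0}\alpha(w^j)+\sum_{j<j'\leq l_0}m_jn_{j'}$. Factor $w^j$ into simple cycles. For $1\leq i\leq m_j$, let $P_i$ be the partial product ending with the $i$th factor of the form $X_a$ or $Z_\pm$. Admissibility gives $n(P_i)\geq\lceil in_j/m_j\rceil$. Hence
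\[
\alpha(w^j)=\sum_{i=1}^{m_j}\bigl(n_j-n(P_i)\bigr)\leq\sum_{i=1}^{m_j}\bigl(n_j-\lceil in_j/m_j\rceil\bigr)=\frac{(m_j-1)(n_j-1)}2 .
\]
Equality holds if and only if $w^j$ is a product of $m_j$ blocks of the form
\[
Y^{\kappa}X_a\qquad\text{or}\qquad Y^{\kappa-1}Z_\pm .
\]
Here $\kappa$ runs through the numbers (\ref{eqkappa}) for this $j$, and $Y^e$ stands for any of the $e+1$ products $Y_0^iY_1^{e-i}$.

Since $m_j\leq n_j$, each $\kappa$ is positive, so no two factors $X_a$ are adjacent. The other factorizations of such a product therefore only reorder the factors $Y_b$ within the blocks. It follows that every such product is admissible, and that different choices of blocks give different systems. The word $w_{0,0}$ has one letter for each factor $X_0$, $Y_0$ or $Z_\pm$. So the two kinds of blocks are counted by $(1+q)[\kappa+1]$ and $zq[\kappa]$, apart from the signs of the $t$ factors $Z_\pm$. These signs are arbitrary, and their sum is $\tau$.
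\end{proof}

Projection to $N_0$ maps a standard cell $S$ of $\G^{\rm sp}$ into a standard cell $S_0$ of $\G^{\rm lin}$. By duality, $S\mapsto S_0$ is bijective if $o=0$. If $o=1$, one also has to choose a symplectic grid in the middle summand. There $\Lambda_{1,0}=\Lambda_{0,1}$ is the unique self-dual Dieudonn\'e lattice, and $\Lambda_{1,1}$ is $\Lambda_{1,0}$ or $F\Lambda_{1,0}$. In both of these grids the twist is zero, and the words at $(1,0)$ and $(0,1)$ have length one. The words at $(0,0)$ and $(1,1)$ are the empty word and $yx$, in either order.

\begin{proposition}\label{propsp}
Let $\alpha,t,\tau$ be the invariants of the words of $S_0$.
\begin{enumerate}
\item We have $\dim S=D-(\delta-\alpha)+\frac12(t+\tau)$.
\item The cell $S$ contains a grid spanned at $(1,0)$ if and only if $S_0$ contains a grid spanned at $(1,0)$ and $(0,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
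Write $w=w'w^{\rm mid}w''$, where $w'$ belongs to $S_0$ and $w^{\rm mid}$ to the middle summand, if there is one. By the duality in Section \ref{secstd}, $w''_{a,b}$ is $w'_{b,a}$ read backwards with $x$ and $y$ interchanged. Thus $\inv(w'')=\inv(w')$, $n(w'')=m(w')=m$ and $\tau(w'')=-\tau$. Formulas (\ref{eqprod}) and (\ref{eqx}) give
\[
\inv(w)=2\inv(w')+m^2+\tau^2+2om,\qquad x^-(w)=m+\tau.
\]
Now (1) follows from Proposition \ref{propcell}, (\ref{eqinv}) and (\ref{eqD}).

For (2) we apply Lemma \ref{lemspan}. In each summand, the total weight of $B_{1,0}$ is minus the twist. So the element in the middle summand has weight zero, and the whole of $B_{1,0}$ has weight zero. Consider an initial segment of $B_{1,0}$ that contains the parts belonging to $w'$ and $w^{\rm mid}$. Its weight equals that of the dual of its complement. These duals are exactly the initial segments of the part of $B_{0,-1}\cong B_{0,1}$ belonging to $w'$. So the condition for $S$ at $(1,0)$ is the conjunction of the conditions for $S_0$ at $(1,0)$ and $(0,1)$.
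\end{proof}

\section{The set of irreducible components}\label{secirr}

\subsection{Orbits of components and cells}
Let $C$ be an irreducible component of $\G$. We write $w(C)$ for the words of the standard cell containing its generic point.

\begin{proposition}\label{propinv}
The system $w(C)$ depends only on the $J$-orbit of $C$.
\end{proposition}

\begin{proof}
Consider the filtrations with $\eta_j=\lambda_j-\frac12$ and variable $\theta$. Let $w(C,\theta)$ be the words of the cell containing the generic point of $C$. As $C$ is an irreducible component, Proposition \ref{propcell} gives $d(w(C,\theta))=\dim C$ for every $\theta$.

If $\theta'$ is close to $\theta$, its filtration refines that of $\theta$. Then $w(C,\theta')$ arises from $w(C,\theta)$ by permuting letters of equal $\theta$-height. Among such letters we wrote the letters $x$ first. So any change of the words would lower $\inv$ without raising $x^-$, and hence would lower $d$. Thus $w(C,\theta)$ is locally constant on the real vector space of all $\theta$, and so it is constant.

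If all differences $\theta_{j+1}-\theta_j$ are large, the order induced on any given finite set of indices is the standard one. Hence $w(C,\theta)=w(C)$ for all $\theta$.

With respect to the decomposition into the $N^j$, the block diagonal elements of $J$ lie in a minimal Levi subgroup. Together with the upper and lower block unipotent elements they generate $J$. All these elements preserve the isoclinic parts. A block unipotent element lies in the group $H$ of a sufficiently increasing or decreasing $\theta$, so it preserves the cells of this $\theta$. A block diagonal element acts on $N^j$ through the division algebra ${\rm End}(N^j,F)$, which shifts the chain of lattices $\langle e^j_i\mid i\geq i_0\rangle$. So it carries the filtration of $\theta$ to that of another $\theta'$. In either case $w(C)$ is preserved.
\end{proof}

\begin{corollary}\label{corcomp}
Let $\U\subseteq\G$ be open and $J$-stable, and suppose that all standard cells meeting $\U$ have dimension at most $d$. Then $\dim\U\leq d$. The $J$-orbits of $d$-dimensional irreducible components of $\U$ correspond bijectively to the $d$-dimensional standard cells meeting $\U$, up to translation.
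\end{corollary}

\begin{proof}
The bound holds because the decomposition into cells is locally finite. Send a component to the cell containing its generic point. By Proposition \ref{propinv} and Corollary \ref{corwords}, this induces a map on orbits. It is surjective because cells are equidimensional. It is injective because translations come from $J$, and $J\cap H$ is transitive on the components of a cell.
\end{proof}

\subsection{The linear case}
Fix $r_0$ with $r-o\leq r_0\leq r$, and let $\G_\tau\subseteq\G^{\rm lin}$ be the open and closed subscheme of grids with $\dim Q_{0,0}=r_0$ and twist $\tau$. On it $\dim Q_{1,1}=g-o-r_0\leq g-r$. Let $t_\tau$ be the element of $\{T-1,T\}$ with the parity of $\tau$, and put
\[
d_\tau=\delta+\tfrac12(t_\tau-\tau^2).
\]
By (\ref{eqt}), the cells in $\G_\tau$ satisfy $t\leq t_\tau$. By (\ref{eqinv}) and Proposition \ref{proplin}, they have dimension at most $d_\tau$, with equality if and only if $\alpha=\delta$ and $t=t_\tau$. By Corollary \ref{corcomp}, the number of $J$-orbits of components of $\G_\tau$ of dimension $d_\tau$ is
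\begin{equation}\label{eqG}
G_\tau=\binom{t_\tau}{(t_\tau+\tau)/2}E^0_{r_0,t_\tau}.
\end{equation}

For $c\geq0$, consider the standard cells of dimension $d_c$ in $\G_{-c}$ that contain a grid spanned at $(1,0)$ and $(0,1)$. Let $P_c$ be their number up to translation.

\begin{proposition}\label{propcount}
If $T=2\eps$, then $P_0=\Cat_\eps E^0_{r_0,2\eps}$. If $T=2\eps+1$, then
\[
P_0+2P_1=\Cat_\eps E^0_{r_0,2\eps},\qquad P_1=\Cat_{\eps+1}E^0_{r_0,2\eps+1}.
\]
\end{proposition}

\begin{proof}
Let $\cP_c$ be the scheme of pairs of Dieudonn\'e lattices $\Lambda_{0,0}\supseteq\Lambda_{1,1}\supseteq p\Lambda_{0,0}$ in $N_0$ with $\dim Q_{0,0}=r_0$ and $r_0-\rk F-\rk V=c$. By (\ref{eqtwist}) it is identified with the open subscheme $s=s'=0$ of $\G_{-c}$. By Corollary \ref{corcomp}, $\dim\cP_c\leq d_c$, and $\cP_c$ has $P_c$ orbits of components of dimension $d_c$.

The scheme $\G_\tau$ is stratified by the triples $(c,s,s')$ with $0\leq s,s'\leq c$ and $s+s'=c+\tau$. A stratum is a ${\rm Gr}(s,c)\times{\rm Gr}(s',c)$-bundle over $\cP_c$. Its dimension is therefore at most
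\[
d_c+s(c-s)+s'(c-s')=\delta+\tfrac12\bigl(t_c-\tau^2-(s-s')^2\bigr).
\]
This equals $d_\tau$ in two cases: if $s=s'$, or if $|s-s'|=1$ and $t_c=T$. Otherwise it is smaller. For $\tau\geq0$ we obtain, with congruences modulo $2$,
\[
G_\tau=\sum_{c\geq\tau,\ c\equiv\tau}P_c+\begin{cases}0&\text{if }\tau\equiv T,\\ 2\sum_{c>\tau,\ c\equiv T}P_c&\text{otherwise.}\end{cases}
\]
For even $T$ this gives $P_0=G_0-G_2$. For odd $T$ it gives $P_0+2P_1=G_0-G_2$ and $P_1=G_1-G_3$. It remains to insert (\ref{eqG}) and to use
\[
\binom{2\eps}{\eps}-\binom{2\eps}{\eps+1}=\Cat_\eps,\qquad\binom{2\eps+1}{\eps+1}-\binom{2\eps+1}{\eps+2}=\Cat_{\eps+1}.\qedhere
\]
\end{proof}

\section{Dimension and top-dimensional components}\label{secdim}

\subsection{Proof of Theorems \ref{thmdim} and \ref{thmirr}}
The standard cells $S$ of $\G^{\rm sp}$ with $\dim Q_{0,0}=2r$ correspond bijectively to the standard cells $S_0$ of $\G^{\rm lin}$ with $r-o\leq r_0\leq r$. Indeed, $r-r_0$ determines the grid in the middle summand. Let $\alpha,t,\tau$ be the invariants of $S_0$. By Propositions \ref{proplin} and \ref{propsp},
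\begin{equation}\label{eqbound}
\dim S\leq D+\tfrac12(t_\tau+\tau)\leq D+\tfrac12(T+\tau).
\end{equation}
The first inequality is an equality if and only if $\dim S_0=d_\tau$.

Suppose that $S$ contains a grid lying over $\M_{r,c}$. For this grid $s=s'=c$. These lengths do not increase under projection to $N_0$, so (\ref{eqtwist}) gives $\tau\leq2c$. Subtracting the dimension of the fibres over $\M_{r,c}$, we find
\[
\dim\M_{r,c}\leq D+\tfrac12(T+2c)-c(c+1)=D+\tfrac T2-c^2.
\]
Hence $\dim\M_r\leq D+\eps$, and the strata with $c>0$ have dimension less than $D+\eps$.

We now apply Corollary \ref{corcomp} to the open subscheme $\M_{r,0}$ of $\G^{\rm sp}$. We have to count the cells of dimension $D+\eps$ that meet it. Such a cell has $\tau\leq0$. By (\ref{eqbound}), a cell with $\tau\leq 0$ has dimension $D+\eps$ exactly when $\dim S_0=d_\tau$ and either $\tau=0$, or $T$ is odd and $\tau=-1$. By Proposition \ref{propsp}(2), the number of these cells that meet $\M_{r,0}$ is, for given $r_0$ and up to translation,
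\[
P_0\ \text{ if $T$ is even},\qquad P_0+P_1\ \text{ if $T$ is odd}.
\]
We have $\sum_{r_0}E^0_{r_0,t}=E_{r,t}$, and $E_{r,2\eps+1}=0$ if $T$ is even. So in both cases Proposition \ref{propcount} gives the total
\[
\Cat_\eps E_{r,2\eps}-\Cat_{\eps+1}E_{r,2\eps+1}.
\]
For even $T$ this equals $\Cat_\eps E_{r,T}$. For odd $T$ it is at least $\sum_{r_0}P_1=\Cat_{\eps+1}E_{r,T}$. By (\ref{eqEpos}) it is positive in both cases. Thus $\dim\M_r=D+\eps$, and both theorems are proved.\qed

\subsection{Proof of Theorem \ref{thmsiegel}}
If $m=0$, then $N$ is simple and supersingular, and $\cN$ is a point. Assume $m>0$. Sending a grid to $(\Lambda_{1,0},\Lambda_{2,1})$ defines a $J$-equivariant morphism $\G^{\rm sp}\to\cN$, perfectly of finite type. Its fibre over $(\Lambda,\Lambda')$ is the set of lattices $\Lambda_{1,1}$ with
\[
\Lambda'+V\Lambda\subseteq\Lambda_{1,1}\subseteq\Lambda\cap F^{-1}\Lambda'.
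\]
The left hand side is contained in the right hand side, because $p\Lambda\subseteq\Lambda'\subseteq\Lambda$. So the open subscheme $\U$ of grids spanned at $(1,1)$ maps bijectively onto $\cN$. It suffices to prove the assertions for $\U$.

By Proposition \ref{propsp} and (\ref{eqt}), every standard cell has dimension at most $D+m$. Equality holds if and only if $\alpha=\delta$ and $t=\tau=m$. By Proposition \ref{proplin} there are
\[
2^o\sum_{r_0}E^0_{r_0,m}=2^o\kappa_1\cdots\kappa_m
\]
such cells up to translation. By Corollary \ref{corcomp} it remains to see that each of them meets $\U$.

For such a cell the system of $S_0$ is a product of cycles $Y_b$ and of $m$ cycles $Z_+$. So its word at $(1,0)$ contains no $x$, which means that $A_{1,1}=A_{2,1}$ in $N_0$. The weights on the part of $B_{1,1}$ belonging to $N_0$ are therefore nonnegative, and their sum is $m\geq1$. The first half of $B_{1,1}$ has at most one further element. Hence all its initial segments have nonnegative weight. By duality the same holds for the longer initial segments, and Lemma \ref{lemspan} applies.\qed

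\begin{remark}\label{remnotequi}
Unlike $\M_0$, the scheme $\M_r$ need not be equidimensional. Let $\mathbb{X}$ be supersingular with $g=4$ and $r=2$. Then $\dim\M_2=5$, and there is one orbit of components of this dimension. We can describe it directly.

Call a lattice $M$ superspecial if $FM=VM$, and choose such an $M$ with $M^\vee=F^{-1}M$. Let $v\in F^{-1}M$ span a general line modulo $M$. Let $M'$ be a sublattice of $M$ of colength one containing $FM$, $Fv$ and $Vv$. The Dieudonn\'e lattices $\Lambda=M'+Wv$ form an irreducible family of dimension $3+1+1$. Since the form is alternating, it is integral on $\Lambda$. For the same reason $p$ times the form is integral on $\Lambda^\vee$, which is generated by $\Lambda^\vee\cap M^\vee$ and one element of $p^{-1}M$. So the family lies in $\M_2$. Consequently, for every $\Lambda$ on a five-dimensional component there is a superspecial $M$ such that $\Lambda\cap M$ has colength at most one in both $\Lambda$ and $M$.

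Now let $M_1$ be self-dual and superspecial. Let $\Lambda/FM_1$ be a plane in $M_1/FM_1$ transversal to all $\mathbb{F}_{p^2}$-rational subspaces. Then $\Lambda\in\M_2$. If $M$ existed as above, the image of $M\cap M_1$ in $M_1/FM_1$ would be a rational subspace meeting the plane nontrivially. It would then surject onto $M_1/\Lambda$, giving $\ell(M/(\Lambda\cap M))\geq2$. So $\Lambda$ lies only on components of smaller dimension.
\end{remark}

\begin{thebibliography}{GHKR}
\bibitem[ALW]{ALW} D. Armstrong, N. Loehr, G. Warrington, \emph{Sweep maps: a continuous family of sorting algorithms}, Adv. Math. 284 (2015).
\bibitem[BS]{BS} B. Bhatt, P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).
\bibitem[CF]{CF} P. Cartier, D. Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.
\bibitem[GLX]{GLX} I. Gleason, D. G. Lim, Y. Xu, \emph{The connected components of affine Deligne--Lusztig varieties}, arXiv:2208.07195.
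\bibitem[GHKR]{GHKR} U. G\"ortz, T. Haines, R. Kottwitz, D. Reuman, \emph{Dimensions of some affine Deligne--Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).
\bibitem[GY]{GY} U. G\"ortz, C.-F. Yu, \emph{The supersingular locus in Siegel modular varieties with Iwahori level structure}, Math. Ann. 353 (2012).
\bibitem[Ha]{Ham} P. Hamacher, \emph{The dimension of affine Deligne--Lusztig varieties in the affine Grassmannian}, Int. Math. Res. Not. (2015).
\bibitem[HV]{HV} P. Hamacher, E. Viehmann, \emph{Irreducible components of minuscule affine Deligne--Lusztig varieties}, Algebra Number Theory 12 (2018).
\bibitem[He]{He} X. He, \emph{Geometric and homological properties of affine Deligne--Lusztig varieties}, Ann. of Math. 179 (2014).
\bibitem[HY]{HY} X. He, Q. Yu, \emph{Dimension formula of the affine Deligne--Lusztig variety $X(\mu,b)$}, arXiv:2005.09799.
\bibitem[JO]{dJO} A. J. de Jong, F. Oort, \emph{Purity of the stratification by Newton polygons}, J. Amer. Math. Soc. 13 (2000).
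\bibitem[MTW]{MTW} J. McCammond, H. Thomas, N. Williams, \emph{Fixed points of parking functions}, arXiv:1901.02906.
\bibitem[N]{Nie} S. Nie, \emph{Irreducible components of affine Deligne--Lusztig varieties}, Camb. J. Math. 10 (2022).
\bibitem[O]{Oort} F. Oort, \emph{Foliations in moduli spaces of abelian varieties and dimension of leaves}, in: Algebra, arithmetic, and geometry: in honor of Yu. I. Manin, Birkh\"auser, 465--501.
\bibitem[RZ]{RZ} M. Rapoport, Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies 141, Princeton, 1996.
\bibitem[Sa]{Sad} A. Sadhukhan, \emph{A dimension formula of closed affine Deligne--Lusztig varieties of parahoric level}, arXiv:2406.17765.
\bibitem[Sh]{Shi} R. Shimada, \emph{On $\mathbb{J}$-strata with parahoric stabilizers in affine Deligne--Lusztig varieties}, arXiv:2606.03062.
\bibitem[TW]{TW} H. Thomas, N. Williams, \emph{Sweeping up zeta}, Selecta Math. 24 (2018).
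\bibitem[V]{V} E. Viehmann, \emph{The global structure of moduli spaces of polarized $p$-divisible groups}, Doc. Math. 13 (2008), 825--852.
\bibitem[Y]{Yu} C.-F. Yu, \emph{The supersingular loci and mass formulas on Siegel modular varieties}, Doc. Math. 11 (2006).
\bibitem[ZZ]{ZZ} R. Zhou, Y. Zhu, \emph{Twisted orbital integrals and irreducible components of affine Deligne--Lusztig varieties}, Camb. J. Math. 8 (2020).
\bibitem[Z]{Zhu} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).
\end{thebibliography}

\end{document}
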